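\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title{Sublinear Time Spectral Density Estimation, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Braverman, Krishnan, and Musco: given sample access to an $n$-vertex graph, the eigenvalue distribution of its normalized adjacency matrix can be estimated to Wasserstein-1 error $\epsilon$ in $O(n\cdot\mathrm{poly}(1/\epsilon))$ time.

The algorithm stores a complex number at each vertex. It repeatedly picks a random vertex and adds to its number a small imaginary multiple of the number at a random neighbor. A single cancellation, due to the graph being undirected, shows that this process yields unbiased estimates of the Fourier moments of the spectrum with variance at most $e$. Parseval's identity and a sort then recover the distribution. The proof needs no Jackson theorem, stability analysis, sparsifier, or eigenvalue perturbation bound. It also covers weighted graphs, and the algorithm never looks up a degree.

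As a by-product, we show in an appendix that when degrees are available and $n\ge\epsilon^{-2}$, a variant runs in $O(n/\epsilon^2)$ time. The best previous bound we know of is $O(n/\epsilon^3)$.
\end{abstract}

\section{Introduction}
The eigenvalues of a graph say a great deal about its structure, but for a large graph it is too costly to compute them all, and it can be too costly even to read the edges. Often a coarse picture of the whole spectrum is enough. If the normalized adjacency matrix $A$ has eigenvalues $\lambda_1,\dots,\lambda_n\in[-1,1]$, its \emph{spectral density} is the distribution
\begin{align*}
s(x)=\frac1n\sum_{j=1}^n\delta(x-\lambda_j).
\end{align*}
The spectral density estimation (SDE) problem asks for a distribution $q$ with $W_1(s,q)\le\epsilon$, where $W_1$ is the Wasserstein-1 distance.

Cohen-Steiner, Kong, Sohler, and Valiant \cite{CKSV} solved this problem in $2^{O(1/\epsilon)}$ time. The main theorem of Braverman, Krishnan, and Musco \cite[Theorem 1.1]{BKM} is that $O(n\,\mathrm{poly}(\log(1/\delta)/\epsilon))$ expected time suffices for an unweighted graph, where $\delta$ is the failure probability. For dense graphs this is sublinear in the input size. Their algorithm may sample a random vertex, sample a random neighbor of a vertex, and list the neighbors of a vertex.

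The existing proofs go through an SDE theorem for general symmetric matrices, and then argue that the matrix-vector products it requires can be replaced by cheaper, inexact ones. We show that both steps can be skipped.

\subsection{Our contributions}
We prove the following form of the theorem. It implies the original statement, since it allows weights, drops the third kind of access, and has a running time of the required form.

\begin{theorem}[Sublinear time SDE from random neighbors]\label{thm:main}
Let $G$ be an undirected, possibly weighted, graph on $n$ vertices whose normalized adjacency matrix has spectral density $s$. Suppose that in constant time we can draw 1) a uniformly random vertex, or 2) a random neighbor of a given vertex, with probability proportional to edge weight. For any $\epsilon,\delta\in(0,1)$, there is an algorithm with expected running time $O\left(n\epsilon^{-6}\log\frac{2}{\epsilon\delta}\right)$ that returns a distribution $q$ on $[-1,1]$ satisfying $W_1(s,q)\le\epsilon$ with probability at least $1-\delta$.
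\end{theorem}

The algorithm keeps a vector $y\in\C^n$ and has an integer parameter $N$. It repeats the following \emph{edge update}, in which $i=\sqrt{-1}$:
\begin{align}\label{eq:update}
\text{draw a random vertex $a$ and a random neighbor $b$ of $a$, and set }\ y_a\gets y_a-\frac{i}{N}\,y_b .
\end{align}
In expectation, these updates run the Schr\"odinger evolution of the random walk matrix, whose trace gives the Fourier moments of $s$. To control the variance we track $\sum_a d_a|y_a|^2$, where $d_a$ is the degree of $a$. The first-order effects of the pairs $(a,b)$ and $(b,a)$ on this quantity cancel in expectation, so it takes $nN^2$ updates for its mean to grow by a factor of $e$. This calculation (Lemma \ref{lem:step}) is the heart of the proof.

We chose the parameters in Theorem \ref{thm:main} for simplicity. The resulting bound improves on the $\tilde O(n\epsilon^{-7})$ time of \cite{BKM}, but not on the $O(n\epsilon^{-3})$ time of \cite{JKMSS}. Two refinements, which play no part in Theorem \ref{thm:main}, improve on the latter as well once $n\gg1/\epsilon$.

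\begin{theorem}[Faster SDE with degree queries]\label{thm:fast}
In the setting of Theorem \ref{thm:main}, suppose that degrees can also be looked up in constant time. Then there is an algorithm with expected running time $O(n\epsilon^{-2}+\epsilon^{-4})$ that returns a distribution $q$ on $[-1,1]$ with $\E W_1(s,q)\le\epsilon$.
\end{theorem}

\subsection{Related work}
The proof in \cite{BKM} bounds $W_1$ in terms of Chebyshev moments using Jackson's theorem and a coefficient decay estimate, fits the moments with a linear program, and estimates them with Hutchinson's method. It then builds a sampling oracle for matrix-vector products and shows that the Chebyshev recurrence tolerates the oracle's errors. That route also yields results for general matrices, which we neither use nor reprove.

The simplest earlier proof we know is due to Jin, Karmarkar, Musco, Sidford, and Singh \cite{JKMSS}. They discard the edges that are light relative to the degrees of their endpoints, apply Mirsky's inequality to show that the spectrum barely moves, and invoke a linear time SDE theorem for the sparse matrix that remains. The reduction is short, but the invoked theorem must be proved too. Its proofs \cite{BKM,CTU,MMRS,MMSUW} combine Jackson's theorem and concentration for random quadratic forms with moment fitting, Gaussian quadrature, or the kernel polynomial method. Our argument has no such second stage. Its only analytic input is Parseval's identity for the Fourier series of a square wave, and its only concentration argument is the median of means.

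Li, Liao, and Yang \cite{LLY} recently showed that $2^{\Omega(1/\epsilon)}$ local queries are needed in the worst case, so a bound polynomial in $1/\epsilon$ must depend on $n$.

\paragraph{Randomized time evolution.}
Several of our ingredients are borrowed. Computing a spectral density from $\tr e^{-itA}$ is standard in physics \cite{HD}. Lin and Tong \cite{LT} recover the cumulative distribution function from such data through a Fourier series for the step function. Simulating $e^{-itA}$ with small, randomly chosen terms is the idea of Campbell's quantum algorithm qDRIFT \cite{Campbell}, and Granet and Dreyer \cite{GD} remove its bias with a Poisson process. The quantum phase estimation algorithm of Wan, Berta, and Campbell \cite{WBC} combines randomized evolution with the Fourier series, and is the closest to ours in outline. For classical iterations with random sparse steps, see \cite{LW}. Sampling a diagonal entry of a function of the walk matrix comes from \cite{CKSV}, vertex--neighbor pairs are sampled in \cite{BKM,JKMSS}, and repairing a monotone function by sorting is studied in \cite{CFG}. What we add is the observation that the classical, non-unitary, constant time update \eqref{eq:update} gives bounded variance on every undirected graph.

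\subsection{Paper Roadmap}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:recover} turns approximate Fourier moments into a distribution, and Section \ref{sec:moments} estimates those moments. Section \ref{sec:main} combines the two to prove Theorem \ref{thm:main}. Appendix \ref{app:fast} proves Theorem \ref{thm:fast}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Graphs.}
The vertices are $1,\dots,n$, the weights are $w_{ab}=w_{ba}\ge0$, and the degrees are $d_a=\sum_b w_{ab}>0$.\footnote{If isolated vertices are allowed, with zero rows in $A$, set $d_a=1$ for them and let an update that draws one do nothing. The second moment identities below then hold as upper bounds, which is all we use.} An unweighted graph has $w_{ab}\in\{0,1\}$. The normalized adjacency matrix and the random walk matrix have entries $A_{ab}=w_{ab}/\sqrt{d_ad_b}$ and $P_{ab}=w_{ab}/d_a$. If $D$ is the diagonal matrix of degrees, then $P=D^{-1/2}AD^{1/2}$, so $P$ also has eigenvalues $\lambda_1,\dots,\lambda_n$. We write $\|y\|_D^2=\sum_a d_a|y_a|^2$, and $\one_v$ for the standard basis vector of vertex $v$.

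\paragraph{Distributions and Fourier moments.}
Let $F$ be the cumulative distribution function (CDF) of $s$, and let $\|f\|_1=\int_{-1}^1|f(x)|\,dx$. If $q$ is a distribution on $[-1,1]$ with CDF $Q$, the usual one-dimensional formula for the Wasserstein distance is $W_1(s,q)=\|F-Q\|_1$. For $k\ge1$, the $k^\text{th}$ \emph{Fourier moment} of $s$ is
\begin{align*}
\tau_k=\frac1n\sum_{j=1}^n e^{-ik\lambda_j}=\frac1n\tr e^{-ikP},\qquad\text{so that }|\tau_k|\le1.
\end{align*}

\paragraph{Sampling.}
Arithmetic, elementary functions, and uniform random numbers have unit cost. A Poisson variable $T$ with mean $\mu$ can be drawn in $O(1+\mu)$ expected time by counting exponential waiting times. For any scalar or square matrix $X$,
\begin{align}\label{eq:poisson}
\E\left[(I+X)^T\right]=e^{-\mu}\sum_{t\ge0}\frac{\mu^t(I+X)^t}{t!}=e^{\mu X}.
\end{align}

\begin{fact}[Median of means]\label{fact:mom}
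Let $Z$ be a complex random variable with $\E|Z|^2\le3$, and let $m$ be a positive integer. From $O(m^2\log(2/\delta))$ independent copies of $Z$ we can compute, in linear time, a number that is within $1/m$ of $\E Z$ with probability at least $1-\delta$.
\end{fact}
\begin{proof}
By Chebyshev's inequality, the real part of an average of $24m^2$ copies errs by more than $1/(\sqrt2m)$ with probability at most $1/4$. By Hoeffding's inequality, the median of $\lceil8\ln(2/\delta)\rceil$ such values does so with probability at most $\delta/2$. The imaginary part is handled in the same way.
\end{proof}

\section{Recovery from Approximate Fourier Moments}\label{sec:recover}
We first show that the Fourier moments determine $F$ in a stable way. For a bounded complex sequence $z=(z_k)_{k\ge1}$, define the following series, which converges in $L^2[-\pi,\pi]$:
\begin{align*}
S_z(x)=\frac12+\frac2\pi\sum_{k\text{ odd}}\frac{\im(z_ke^{ikx})}{k}.
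\end{align*}

\begin{lemma}\label{lem:parseval}
We have $S_\tau=F$ almost everywhere on $[-1,1]$. Moreover, for any bounded $z,z'$,
\begin{align*}
\|S_z-S_{z'}\|_1^2\le3\sum_{k\ge1}\frac{|z_k-z'_k|^2}{k^2}.
\end{align*}
\end{lemma}
\begin{proof}
The square wave series $\frac12+\frac2\pi\sum_{k\text{ odd}}\frac{\sin ku}{k}$ equals $0$ on $(-\pi,0)$ and $1$ on $(0,\pi)$. Substituting $u=x-\lambda_j\in[-2,2]$ and averaging over $j$ gives the first claim. By Cauchy--Schwarz and Parseval,
\[
\|S_z-S_{z'}\|_1^2\le2\int_{-\pi}^{\pi}(S_z-S_{z'})^2\,dx=\frac8\pi\sum_{k\text{ odd}}\frac{|z_k-z'_k|^2}{k^2}.\qedhere
\]
\end{proof}

With inexact moments, $S_z$ need not be a CDF. We repair it by clipping and sorting its values on a grid. Let $x_j=-1+2j/m$ for $0\le j\le m$, and let $C_j=[x_{j-1},x_j)$ be the $j^\text{th}$ cell.

\begin{algorithm}[ht]\caption{Clip and Sort}\label{alg:sort}
\begin{algorithmic}[1]
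\Require Estimates $z_1,\dots,z_N\in\C$ (with $z_k=0$ for $k>N$), number of cells $m$.
\Ensure A distribution $q$ on $[-1,1]$.
\State For $j=1,\dots,m$, let $h_j$ be the average of $S_z$ over $C_j$.
\State Replace each $h_j$ by the nearest point of $[0,1]$, then sort so that $h_1\le\dots\le h_m$.
\State Set $h_0=0$ and $h_{m+1}=1$. Return $q$ with mass $h_{j+1}-h_j$ at $x_j$ for $j=0,\dots,m$.
\end{algorithmic}
\end{algorithm}

Each average is a sum of $O(N)$ integrals of sinusoids, so the running time is $O(mN+m\log m)$.

\begin{lemma}\label{lem:sort}
The output of Algorithm \ref{alg:sort} satisfies $W_1(s,q)\le\|S_z-F\|_1+2/m$.
\end{lemma}
\begin{proof}
Let $f_j$ be the average of $F$ over $C_j$, so that $0\le f_1\le\dots\le f_m\le1$. After Line 1 we have $\frac2m\sum_j|h_j-f_j|\le\|S_z-F\|_1$. Clipping cannot increase the left side. Neither can swapping two values $h_j$ that are out of order, by convexity of $|\cdot|$. So the bound still holds after Line 2. On $C_j$, the CDF of $q$ equals $h_j$, and $|f_j-F|\le F(x_j)-F(x_{j-1})$. Hence
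\[
W_1(s,q)\le\frac2m\sum_{j=1}^m\bigl(|h_j-f_j|+F(x_j)-F(x_{j-1})\bigr)\le\|S_z-F\|_1+\frac2m.\qedhere
\]
\end{proof}

\section{Fourier Moment Approximation by Edge Updates}\label{sec:moments}
It remains to estimate $\tau_1,\dots,\tau_N$. We place a $1$ at a random vertex, run edge updates, and watch the value at that vertex.

\begin{algorithm}[ht]\caption{Edge Update Moment Estimator}\label{alg:walk}
\begin{algorithmic}[1]
\Require Sample access to $G$, number of moments $N$.
\Ensure Estimates $Z_1,\dots,Z_N$ of $\tau_1,\dots,\tau_N$.
\State Draw a uniformly random vertex $v$ and set $y\gets\one_v$.
\For{$k=1,\dots,N$}
\State Draw a Poisson number with mean $nN$, and apply that many edge updates \eqref{eq:update} to $y$.
\State $Z_k\gets y_v$.
\EndFor
\end{algorithmic}
\end{algorithm}

An update takes constant time, so the expected running time is $O(nN^2)$. We begin the analysis with a single update.

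\begin{lemma}\label{lem:step}
If $y'$ is obtained from a fixed $y\in\C^n$ by one edge update, then
\begin{align*}
\E y'=\Bigl(I-\frac{i}{nN}P\Bigr)y\qquad\text{and}\qquad\E\|y'\|_D^2=\Bigl(1+\frac1{nN^2}\Bigr)\|y\|_D^2 .
\end{align*}
\end{lemma}
\begin{proof}
The pair $(a,b)$ is drawn with probability $P_{ab}/n=w_{ab}/(nd_a)$, which gives the first identity. For the second,
\begin{align*}
\E\|y'\|_D^2-\|y\|_D^2
=\sum_{a,b}\frac{w_{ab}}{nd_a}\,d_a\left(\Bigl|y_a-\frac iNy_b\Bigr|^2-|y_a|^2\right)
=\frac1n\sum_{a,b}w_{ab}\left(\frac2N\im(\bar y_ay_b)+\frac{|y_b|^2}{N^2}\right).
\end{align*}
Exchanging $a$ and $b$ preserves $w_{ab}$ and negates $\im(\bar y_ay_b)$, so the first terms sum to zero. The second terms sum to $\|y\|_D^2/(nN^2)$, because $\sum_aw_{ab}=d_b$.
\end{proof}

\begin{lemma}\label{lem:moments}
For $k=1,\dots,N$, the output of Algorithm \ref{alg:walk} satisfies $\E Z_k=\tau_k$ and $\E|Z_k|^2\le e$.
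\end{lemma}
\begin{proof}
Fix the starting vector $y^{(0)}$, and let $y^{(k)}$ be the vector after $k$ rounds. The number of updates in those rounds is Poisson with mean $knN$. Conditioning on this number, applying Lemma \ref{lem:step} to each update, and then using \eqref{eq:poisson} gives
\begin{align}\label{eq:evolution}
\E y^{(k)}=e^{-ikP}y^{(0)}\qquad\text{and}\qquad\E\|y^{(k)}\|_D^2=e^{k/N}\|y^{(0)}\|_D^2 .
\end{align}
Take $y^{(0)}=\one_v$, so that $\|y^{(0)}\|_D^2=d_v$. Since $d_v|Z_k|^2\le\|y^{(k)}\|_D^2$, we get $\E[Z_k\mid v]=(e^{-ikP})_{vv}$ and $\E[|Z_k|^2\mid v]\le e$. Averaging over $v$ proves the lemma.
\end{proof}

\section{Sublinear Time Estimation for Graphs}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\lceil5/\epsilon\rceil$ and $N=m^2$. Run Algorithm \ref{alg:walk} independently $r=O(m^2\log(N/\delta))$ times. By Lemma \ref{lem:moments}, Fact \ref{fact:mom}, and a union bound, we obtain $z_1,\dots,z_N$ such that, with probability at least $1-\delta$, $|z_k-\tau_k|\le1/m$ for all $k\le N$. Set $z_k=0$ for $k>N$. On that event, Lemma \ref{lem:parseval} gives
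\begin{align*}
\|S_z-F\|_1^2\le3\left(\frac1{m^2}\sum_{k\le N}\frac1{k^2}+\sum_{k>N}\frac1{k^2}\right)\le3\left(\frac2{m^2}+\frac1N\right)=\frac9{m^2}.
\end{align*}
By Lemma \ref{lem:sort}, Algorithm \ref{alg:sort} then returns $q$ with $W_1(s,q)\le5/m\le\epsilon$. The $r$ runs dominate the cost, and they take $O(rnN^2)=O\left(n\epsilon^{-6}\log\frac2{\epsilon\delta}\right)$ expected time.
\end{proof}

\noindent\textbf{Remark.} As in the moment matching algorithm of \cite{BKM}, $q$ is supported on a grid. To obtain a bounded density function, take $m=\lceil7/\epsilon\rceil$ and spread each atom uniformly over an adjacent cell, which adds at most $2/m$ to the error. The map $x\mapsto1-x$ transfers the result to the normalized Laplacian $I-A$.

\appendix
\section{A Faster Variant}\label{app:fast}
This appendix proves Theorem \ref{thm:fast}, and nothing above depends on it. We make two changes to the algorithm. Damping the series with Jackson's kernel \cite{Jackson} lowers $N$ from $m^2$ to $m$. Starting from random signs, as in Hutchinson's estimator \cite{Hutchinson}, lowers the variance from $O(1)$ to $O(1/n)$.

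\subsection{Damping the Series}
Let $N$ be even. For integers $l$, put $c_l=\max(0,\min(l,N-l))$, and define $\gamma_k=\sum_lc_lc_{l+k}/\sum_lc_l^2$. Then $0\le\gamma_k\le1$, and $\gamma_k=0$ for $k\ge N$. Write $\gamma z$ for the sequence $(\gamma_kz_k)_{k\ge1}$.

\begin{lemma}\label{lem:damp}
$\|S_{\gamma\tau}-F\|_1\le11/N$.
\end{lemma}
\begin{proof}
Let $\xi\in[-\pi,\pi]$ have density proportional to $|\sum_lc_le^{ilu}|^2$. Then $\E e^{ik\xi}=\gamma_k$, so $S_{\gamma\tau}(x)=\E S_\tau(x+\xi)$. The function $S_\tau$ is an average of $2\pi$-periodic square waves with values in $\{0,1\}$. Shifting one of these by $\xi$ changes it on a set of measure $2|\xi|$ per period, so $\|S_{\gamma\tau}-F\|_1\le2\E|\xi|\le\pi\E|1-e^{i\xi}|$. By Parseval,
\begin{align*}
\E|1-e^{i\xi}|^2=\frac{\sum_l(c_l-c_{l-1})^2}{\sum_lc_l^2}=\frac{N}{N^3/12+N/6}\le\frac{12}{N^2}.
\end{align*}
The lemma follows since $\pi\sqrt{12}<11$.
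\end{proof}

\subsection{Starting from Random Signs}
Modify Algorithm \ref{alg:walk} to draw a uniform $g\in\{-1,1\}^n$, start from $y=D^{-1/2}g$, and record $Z_k=\frac1ng^\top D^{1/2}y$ after round $k$. The expected running time is still $O(nN^2)$. For complex $Z$, write $\Var Z=\E|Z-\E Z|^2$. We use the following standard inequality, which extends from real to complex functions by adding the bounds for the real and imaginary parts.

\begin{fact}[Poisson Poincar\'e inequality {\cite[Chapter 18]{LP}}]\label{fact:poincare}
If $\eta$ is a Poisson process with finite intensity measure $\mu$ and $\E|f(\eta)|^2<\infty$, then $\Var f(\eta)\le\int\E|f(\eta\cup\{p\})-f(\eta)|^2\,d\mu(p)$.
\end{fact}

\begin{lemma}\label{lem:signs}
For $k=1,\dots,N$, the modified estimator satisfies $\E Z_k=\tau_k$ and $\Var Z_k\le3e/n$.
\end{lemma}
\begin{proof}
An update with the pair $(a,b)$ multiplies $D^{1/2}y$ by $I-\frac iN\sqrt{d_a/d_b}\,\one_a\one_b^\top$. Let $M$ be the product of these matrices over the first $k$ rounds. It is independent of $g$, and $Z_k=\frac1ng^\top Mg$. Equation \eqref{eq:evolution} holds for every starting vector, so $\E M=e^{-ikA}$ and $\E\|M\|_F^2\le en$. Given $M$, the variable $g^\top Mg$ has mean $\tr M$ and variance $\sum_{a<b}|M_{ab}+M_{ba}|^2\le2\|M\|_F^2$. Therefore $\E Z_k=\tau_k$ and
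\begin{align*}
n^2\Var Z_k\le2en+\Var(\tr M).
\end{align*}

To bound the last term, view the updates as the points $(t,a,b)$ of a Poisson process with times $t\in[0,k]$, in which the pair $(a,b)$ arrives at rate $Nw_{ab}/d_a$. For fixed $t$, split $M=M_{>t}M_{<t}$ into the updates after and before $t$. Inserting the point $(t,a,b)$ changes $\tr M$ by $-\frac iN\sqrt{d_a/d_b}\,(M_{<t}M_{>t})_{ba}$. The matrix $M_{<t}M_{>t}$ has the same distribution as $M$, because it too is a product of i.i.d.\ update matrices whose number is Poisson with mean $knN$. Since $w_{ab}\le d_b$, Fact \ref{fact:poincare} gives
\[
\Var(\tr M)\le\frac1N\int_0^k\sum_{a,b}\frac{w_{ab}}{d_b}\,\E\bigl|(M_{<t}M_{>t})_{ba}\bigr|^2\,dt\le\frac kN\E\|M\|_F^2\le en.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $N=m=2\lceil10/\epsilon\rceil$, and let $z_k$ be the average of $Z_k$ over $r=\lceil m^2/n\rceil$ independent runs of the modified algorithm. By Lemma \ref{lem:signs}, $\E|z_k-\tau_k|^2\le3e/m^2$ for $k\le N$. Lemma \ref{lem:parseval} then gives $\E\|S_{\gamma z}-S_{\gamma\tau}\|_1\le\sqrt{18e}/m\le7/m$. Run Algorithm \ref{alg:sort} on $\gamma z$. By Lemmas \ref{lem:sort} and \ref{lem:damp}, its output satisfies $\E W_1(s,q)\le(7+11+2)/m\le\epsilon$. The expected running time is $O(rnN^2)=O(n\epsilon^{-2}+\epsilon^{-4})$.
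\end{proof}

\end{document}
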